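\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Double planes with $p_g=0$, $K^2=7$\\ and reducible branch divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Shin and Zhang listed the numerical types of involutions on minimal surfaces of general type with $p_g=0$ and $K^2=7$. We classify the surfaces themselves when the quotient is rational and the branch divisor is reducible. They form exactly four connected components of the moduli space. Two are the known components of Inoue and of Chen. The other two are curves, of geometric genus $0$ and $1$, and we give their equations. Their members have automorphism group $\ZZ/2\ZZ$.

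We also prove, with no assumption on the branch divisor, that each numerical type with rational quotient defines a union of connected components of the moduli space.
\end{abstract}

\section{Introduction}
Let $\M$ be the moduli space of complex surfaces of general type with $p_g=0$ and $K^2=7$. The Inoue surfaces \cite{inoue} form an irreducible connected component of $\M$ of dimension $4$ \cite{BC}. The surfaces constructed in \cite{chennew}, which we call Chen surfaces, form one of dimension $3$ \cite[Theorem~1.2]{commuting}. Both components are unirational. These surfaces, like those of \cite{rito, CS2}, carry an action of $(\ZZ/2\ZZ)^2$. Calabri and Stagnaro \cite{CaS} constructed examples as double planes.

We use the notation of \cite{CSZ}. Let $S$ be a smooth minimal surface of general type with $p_g(S)=0$ and $K_S^2=7$. Let $\sigma$ be an involution of $S$ with $k$ isolated fixed points and divisorial fixed part $R$. The minimal resolution $W$ of $\Sigma=S/\sigma$ contains $k$ disjoint nodal curves $N_0,\dots,N_{k-1}$ and the smooth curve $B_0$ corresponding to $R$. The double cover is given by a relation $2\mL\equiv B_0+\sum N_i$. The symbol $\substack{\Gamma\\(a,b)}$ stands for a component of $B_0$ of genus $a$ and self-intersection $b$.

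Refining \cite{leeshin}, Chen, Shin and Zhang \cite[Theorem~1.3]{CSZ} divided the pairs $(S,\sigma)$ into fifteen numerical cases. Those with $W$ rational are the following.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|l||c|l|}
\hline
$k=9$ & $B_0$ & $k=11$ & $B_0$\\ \hline
(6)(a) & $\substack{\Gamma_0\\(2,0)}+\substack{\Gamma_1\\(2,0)}+\substack{\Gamma_2\\(1,-2)}$ & (7)(a) & $\substack{\Gamma_0\\(3,0)}+\substack{\Gamma_1\\(2,-2)}$\\
(6)(b) & $\substack{\Gamma_0\\(3,0)}+\substack{\Gamma_1\\(1,-2)}$ & (7)(b) & $\substack{\Gamma_0\\(3,-2)}+\substack{\Gamma_1\\(2,0)}$\\
(6)(c) & $\substack{\Gamma_0\\(2,-2)}+\substack{\Gamma_1\\(2,0)}$ & (7)(c) & $\substack{\Gamma_0\\(4,-2)}$\\
(6)(d) & $\substack{\Gamma_0\\(3,-2)}$ & & \\ \hline
\end{tabular}
\end{center}
Since then, the cases (2) and (3) of that theorem have been excluded in \cite{CS3}, and the cases (6)(c) and (7)(b) in \cite[Theorem~1.1]{CCSZ}. In the cases (6)(a) and (7)(a), $S$ is an Inoue surface, by \cite[Theorem~1.4]{CSZ} and \cite[Theorem~1.1]{CS1}. The case (6)(b) contains the Chen surfaces and the examples of \cite{CaS}. The authors of \cite{CSZ} ask whether these lie in one family, and they expect a complete classification to be possible when $B_0$ has two components.

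We carry out this classification for rational quotients. It contains two further families.

\begin{thm}\label{thm:main}
The surfaces $S$ having an involution with $W$ rational and $B_0$ reducible form exactly four connected components of $\M$, all irreducible:
\begin{enumerate}[\upshape (1)]
\item the Inoue surfaces, of dimension $4$;
\item the Chen surfaces, of dimension $3$;
\item a rational curve $\M_0$;
\item a curve $\M_1$ birational to the elliptic curve $z^2=1+\lambda-\lambda^3$.
\end{enumerate}
Every surface in $\M_0\cup\M_1$ has $\Aut(S)\cong\ZZ/2\ZZ$, and its involution is in the case {\upshape(6)(b)}.
\end{thm}
\noindent In particular $\M$ has an irreducible connected component which is not unirational.

The classification is explicit. In Section~2 we attach a rational surface $W(m,P,Q,s)$ to four complex numbers. In Section~3 we prove the following theorem.

\begin{thm}\label{thm:6b}
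Assume that $(S,\sigma)$ is in the case {\upshape(6)(b)}. Then $W\cong W(m,P,Q,s)$, where one of the following holds:
\begin{enumerate}[\upshape (1)]
\item $m=0$, and $S$ is a Chen surface;
\item $m=1$ and $P=Q=s^2-1$;
\item $m=1$, $P=t(1-t)$, $Q=-t(1+t)$ and $(s+t)^4=(1-t^2)^2(1+2st+t^2)$.
\end{enumerate}
Conversely, all but finitely many of the parameters in {\upshape(2)} and {\upshape(3)} occur. They determine $S$, and $\Aut(S)=\langle\sigma\rangle$. Two distinct parameters give isomorphic surfaces exactly when they are related by $s\mapsto -s$ in {\upshape(2)}, or by $(s,t)\mapsto(-s,-t)$ in {\upshape(3)}.
\end{thm}
\noindent See Propositions~\ref{prop:I} and \ref{prop:II} for the equation of $\Gamma_0$, and Proposition~\ref{prop:exist} for the exact condition on the parameters.

Section~4 deals with deformations. There $B_0$ may be irreducible.

\begin{thm}\label{thm:def}
Assume that $W$ is rational. Then $K_S$ is ample and $\sigma$ acts trivially on $H^1(S,T_S)$. The surfaces having an involution in the same case as $(S,\sigma)$ form an open and closed subset of $\M$. Its irreducible components have dimension at least $(k-7)/2$.
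\end{thm}

Theorems~\ref{thm:6b} and \ref{thm:def} do not depend on \cite{CS3, CCSZ}. Theorem~\ref{thm:main} uses \cite{CCSZ} only to discard (6)(c) and (7)(b). We do not classify the cases (6)(d) and (7)(c), and we do not treat irrational quotients.

\section{The case (6)(b): the quotient surface}
\subsection{Known results}
Set $D:=2K_W+B_0$. It pulls back to the bicanonical class of $S$.

\begin{prop}[{\cite[Sections 2 and 3, especially Propositions 2.7, 2.8, 3.4, 3.6 and their proofs]{CSZ}}]\label{prop:known}
Assume that $W$ is rational. Then $k=2n+1$ with $n\in\{4,5\}$, and $K_W^2=7-k$, $K_WB_0=k-3$, $B_0^2=-2$. With a suitable numbering of the $N_i$ the following hold.
\begin{enumerate}[\upshape (1)]
\item There is a $(-1)$-curve $G$ with $GN_0=1$ and $GN_i=0$ for $i>0$. We write $\Theta:=2G+N_0$, and $h\colon W\to W'$ for the contraction of $G\cup N_0$ to a smooth point $p$.
\item There is a rational fibration $\xi\colon W'\to\PP^1$, with fibre $F$, whose singular fibres are $N_{2j-1}+2G_j+N_{2j}$ for $j=1,\dots,n$. Each $G_j$ is a $(-1)$-curve. No component of $B_0$ lies in a fibre of $\xi\circ h$. The strict transform $Z$ of the fibre component through $p$ satisfies $ZN_0=1$ and $ZG=0$.
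\item If $k=9$, then $|4K_W+D|=|2F|+\Theta$ and $DF=8$. In the case {\upshape(6)(b)},
$$\Gamma_0\equiv-4K_W+2F,\qquad \Gamma_1\equiv-2K_W+\Theta.$$
\item If $k=11$, then $2K_W+D\equiv3F+\Theta$, $DF=4$ and $DG=1$. Every component $\Gamma$ of $B_0$ satisfies $K_W\Gamma=F\Gamma$ and $g(\Gamma)\ge2$.
\end{enumerate}
\end{prop}
\noindent We omit $h^*$ from the notation. We denote by $\Sigma'$ the surface obtained from $W'$ by contracting $N_1,\dots,N_{2n}$.

\begin{thm}[Chen]\label{thm:chen}
\begin{enumerate}[\upshape (1)]
\item Every involution of $S$ is central in $\Aut(S)$ {\upshape\cite{chenauto}}.
\item Let $R_1,R_2,R_3$ be the divisorial fixed parts of the involutions in a subgroup $(\ZZ/2\ZZ)^2$ of $\Aut(S)$. Up to order, $(K_SR_1,K_SR_2,K_SR_3)$ is $(7,5,5)$, $(5,5,3)$ or $(5,3,1)$. In the second case $S$ is a Chen surface {\upshape\cite[Theorem~1.1]{commuting}}.
\end{enumerate}
\end{thm}

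\subsection{A model of $W$}
Let $q_1(\xi),q_2(\xi)$ be quadratic polynomials such that $q_1q_2$ has four distinct roots. Let $s\ne\pm1$, and put
$$a:=s+1,\qquad b:=s-1.$$
Consider the smooth projective curves
$$E\colon\ u^2=q_1(\xi),\ v^2=q_2(\xi),\qquad\qquad C\colon\ \alpha^2=1+4ay,\ \beta^2=1+4by,$$
of genus $1$ and $0$. Let $J\cong(\ZZ/2\ZZ)^2$ act on $E\times C$, with one generator $j_1$ changing the signs of $u,\alpha$ and the other generator $j_2$ changing those of $v,\beta$.

The quotient $(E\times C)/J$ is a rational surface of Picard number $2$ with function field $\CC(\xi,y,u\alpha,v\beta)$. It has four nodes where $u=\alpha=0$ and four where $v=\beta=0$. We identify its curve $y=0$ with $E$ by means of the point $y=0$, $\alpha=\beta=1$ of $C$.

The base change in the next proof is the one used in \cite{DMP, pardini} for rational surfaces with many nodes. Here the curve $\Gamma_1$ forces the resulting ruled surface to be a product.

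\begin{lem}\label{lem:model}
In the case {\upshape(6)(b)}, $\Sigma'\cong(E\times C)/J$ for some $q_1,q_2,s$, and $h(\Gamma_1)$ is the curve $y=0$.
\end{lem}
\begin{proof}
We have $\Gamma_1G=1$ and $\Gamma_1N_0=0$. So $E:=h(\Gamma_1)$ is a smooth elliptic curve with $h^*E=\Gamma_1+\Theta$. The map $\xi|_E$ has degree $4$. Four of its fibres are divisible by $2$, because $E$ misses the $N_i$. By the Riemann--Hurwitz formula, each of these consists of two simple ramification points, and there is no other ramification.

Hence $\xi|_E$ corresponds to a torsion-free subgroup of index $4$ of the orbifold fundamental group $\ZZ^2\rtimes\{\pm1\}$. Such a subgroup has index $2$ in $\ZZ^2$. So $\xi|_E$ is Galois with group $J\cong(\ZZ/2\ZZ)^2$. This group contains one non-trivial translation and two involutions $j_1,j_2$ with four fixed points each. This gives the equations of $E$.

The normalization $Y$ of $\Sigma'\times_{\PP^1}E$ is a $\PP^1$-bundle over $E$, and $Y\to\Sigma'$ is \'etale outside the nodes. Indeed, near a singular fibre one takes the double cover branched on $N_{2j-1}+N_{2j}$ and contracts the two resulting $(-1)$-curves.

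The inverse image of $E\subset\Sigma'$ is an \'etale $J$-cover of $E$ with a section. So it consists of four disjoint sections of $Y\to E$. Therefore $Y=E\times C$ with $C\cong\PP^1$, and the four sections are constant. The action of $J$ is diagonal, since morphisms $E\to\mathrm{PGL}_2$ are constant. It is faithful on $C$, since it permutes the four sections simply transitively.

Choose a coordinate $y$ on $C/J$ with its zero under these sections and its pole under the fixed points of $j_1j_2$. After rescaling $y$ we get the equations of $C$, with $a-b=2$.
\end{proof}

Thus $W$ is obtained from the minimal resolution $W'$ of $(E\times C)/J$ by blowing up a point $p\in E$, and then the point of $E$ infinitely near to $p$. Let $\Phi$ be the reduced curve $y=\infty$. Then $2\Phi\equiv E$, $\Phi^2=0$ and $\Phi F=2$. We have
\begin{equation}\label{eq:classes}
K_W\equiv-\Phi+\Theta,\quad \Gamma_1\equiv2\Phi-\Theta,\quad \Gamma_0\equiv2\Delta,\quad\text{where }\Delta:=2\Phi+F-2\Theta.
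\end{equation}

If $x$ is a local parameter of $E$ at $p$, then $(x,y)$ are local coordinates on $W'$. Give $x$ weight $1$ and $y$ weight $2$. The order of a germ along $G$ is its weighted order, and its order along $N_0$ is its multiplicity. So a germ vanishes on $j\Theta$ exactly when its weighted order is at least $2j$.

\begin{lem}\label{lem:p}
The point $p$ lies on a smooth fibre of $\xi$.
\end{lem}
\begin{proof}
Otherwise we may assume $\xi(p)=u(p)=0$, so that $\xi$ has weight $2$. The five sections $1,\xi,y,\xi y,v\beta$ of $2\Phi+F$ are power series in $\xi$ and $y$. Weighted order at least $4$ imposes three conditions on them, so $h^0(W,\Delta)\ge2$. Since $\Delta\Gamma_0=0$, a member of $|\Delta|$ through a point of $\Gamma_0$ contains $\Gamma_0\equiv2\Delta$. This is absurd.
\end{proof}

We can now choose $\xi$, and the signs of $u$ and $v$, so that
\begin{equation}\label{eq:normal}
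u^2=(\xi+m)^2+4P,\qquad v^2=(\xi-m)^2+4Q,\qquad \xi(p)=\infty,\qquad \frac u\xi(p)=\frac v\xi(p)=1.
\end{equation}
We take $x=1/\xi$ and denote the resulting surface by $W(m,P,Q,s)$. It is always understood that $s\neq\pm1$ and that the four roots are distinct; in particular $PQ\ne0$. The only remaining choices are the scale of $\xi$ and the order of $j_1,j_2$. If $m\ne0$ we fix the scale by $m=1$. Changing the order is the substitution
\begin{equation}\label{eq:swap}
(\xi,y,u,v,\alpha,\beta)\mapsto(-\xi,-y,-v,-u,\beta,\alpha),\qquad (P,Q,s)\mapsto(Q,P,-s).
\end{equation}

The sections of $4\Phi+2F$ on $W'$ are the $J$-invariant functions
\begin{equation}\label{eq:f}
f=A_0+A_1u\alpha+A_2v\beta+A_3uv\alpha\beta.
\end{equation}
Here $A_0,\dots,A_3\in\CC[\xi,y]$ have bidegrees at most $(2,2)$, $(1,1)$, $(1,1)$ and $(0,1)$. Expand $f=\sum f_jy^j$ at $\alpha=\beta=1$. Each $f_j$ lies in
$$\V:=\langle1,\xi,\xi^2\rangle\oplus\langle u,\xi u\rangle\oplus\langle v,\xi v\rangle\oplus\langle uv\rangle,$$
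the space of functions on $E$ with at most double poles at the four points $\xi=\infty$. The local equation at $p$ is $x^2f$. So a non-zero $f$ defines a member of $|2\Delta|$ if and only if, at $p$,
\begin{equation}\label{eq:cond}
f_0=O(\xi^{-6}),\qquad f_1=O(\xi^{-4}),\qquad f_2=O(\xi^{-2}),\qquad f_3=O(1).
\end{equation}
If $f$ defines $\Gamma_0$, then $f_0\ne0$, because $\Gamma_1\not\subset\Gamma_0$. Since $\mathrm{Pic}(W)$ has no torsion, the branch divisor determines the double cover, and
\begin{equation}\label{eq:field}
\CC(S)=\CC(\xi,y,u\alpha,v\beta)\bigl(\sqrt{y\,q_1q_2f}\bigr).
\end{equation}

\subsection{The case $m=0$}
\begin{prop}\label{prop:m0}
If $m=0$, then $h^0(W,\Gamma_0)=2$ and $S$ is a Chen surface.
\end{prop}
\begin{proof}
The map $(\xi,u,v)\mapsto(-\xi,-u,-v)$ induces an involution $\iota$ of $W$. Near $p$ it is $(x,y)\mapsto(-x,y)$. The $\iota$-invariant functions \eqref{eq:f} form a space of dimension $6+2+2+2=12$. For these, $x^2f$ is a power series in $x^2$ and $y$, so \eqref{eq:cond} amounts to ten conditions. On the other hand $h^0(W,\Gamma_0)\le2$, as $\Gamma_0$ is irreducible and $\Gamma_0^2=0$. Hence $h^0(W,\Gamma_0)=2$ and the equation of $\Gamma_0$ is $\iota$-invariant.

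By \eqref{eq:field}, $\iota$ lifts to an involution $\tau$ of $S$ commuting with $\sigma$. A curve fixed pointwise by $\iota$ lies over $\xi=0$ or $\xi=\infty$. The fibre $\xi=0$ is not fixed pointwise, since $u\alpha$ changes sign. The curves $G$ and $Z$, with coordinates $y/x^2$ and $y$, are fixed pointwise. So the fixed curves of $\tau$ and $\sigma\tau$ add up to the fibre of $S$ over $\xi=\infty$, which has canonical degree $DF=8$. Since $K_SR=DB_0/2=5$, we are in the case $(5,5,3)$ of Theorem~\ref{thm:chen}.
\end{proof}

\section{The case (6)(b): the branch divisor $B_0$}
In this section $W=W(1,P,Q,s)$ is any surface constructed as above, and $\Gamma_1$ is the strict transform of $E$. We use the classes \eqref{eq:classes} and put
$$\mL:=\Delta+\Phi-G+2F-\textstyle\sum_{j=1}^4G_j,\qquad\text{so that}\qquad 2\mL\equiv2\Delta+\Gamma_1+\sum_{i=0}^8N_i.$$

\subsection{Reduction to three linear equations}
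Let $c_i(g)$ be the coefficient of $\xi^i$ in the expansion of $g\in\V$ at $p$, and let $c:=(c_2,c_1,c_{-1})$. From
$$u=\xi+1+2P\xi^{-1}-2P\xi^{-2}+\cdots,\qquad v=\xi-1+2Q\xi^{-1}+2Q\xi^{-2}+\cdots$$
we obtain
\begin{equation}\label{eq:c}
\begin{gathered}
c(u)=(0,1,2P),\quad c(\xi u)=(1,1,-2P),\quad c(v)=(0,1,2Q),\\
c(\xi v)=(1,-1,2Q),\quad c(uv)=(1,0,4Q-4P).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:pg}
We have $h^0(W,K_W+\mL)=0$ if and only if $aQ\ne bP$.
\end{lem}
\begin{proof}
Note that $K_W+\mL\equiv2\Phi+3F-\sum G_j-3G-N_0$. The sections of $2\Phi+3F$ vanishing on all the $G_j$ are the functions
$$uv\alpha\beta\,(\lambda_1u/\alpha+\lambda_2v/\beta+\lambda_3+\lambda_4\xi),\qquad\lambda_i\in\CC.$$
We need weighted order at least $3$ at $p$. This means that in the last factor the coefficient of $y^0$ is $O(\xi^{-2})$ and the coefficient of $y$ is $O(1)$. These conditions determine $\lambda_3,\lambda_4$ and leave $P\lambda_1+Q\lambda_2=a\lambda_1+b\lambda_2=0$.
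\end{proof}

For $g\in\V$ let $g^u,g^v,g^{uv}$ be its components in the last three summands of $\V$. Write
$$[\lambda_1,\lambda_2,\lambda_3]g:=\lambda_1g^u+\lambda_2g^v+\lambda_3g^{uv},$$
and write $g\doteq g'$ when $g-g'$ is a polynomial in $\xi$. We have
\begin{align*}
\alpha&=1+2ay-2a^2y^2+4a^3y^3-10a^4y^4+\cdots,\\
\alpha\beta&=1+4sy-8y^2+32sy^3-(128s^2+32)y^4+\cdots,
\end{align*}
and the series for $\beta$ is that of $\alpha$ with $b$ in place of $a$. In \eqref{eq:f}, the terms $f_0$, $f_1$ and the polynomial part of $f_2$ can be prescribed freely, and they determine $f$. Since $A_1,A_2,A_3$ are linear in $y$,
\begin{equation}\label{eq:rec}
\begin{aligned}
f_2&\doteq[2a,2b,4s]f_1-[6a^2,6b^2,16s^2+8]f_0,\\
f_3&=-[2a^2,2b^2,8]f_1+[8a^3,8b^3,64s]f_0,\\
f_4&=[4a^3,4b^3,32s]f_1-[18a^4,18b^4,256s^2+32]f_0.
\end{aligned}
\end{equation}
The polynomial part of $f_2$ must cancel the terms in $\xi^2,\xi,1$. So the solutions of \eqref{eq:cond} correspond bijectively to the pairs $f_0=O(\xi^{-6})$, $f_1=O(\xi^{-4})$ in $\V$ such that
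\begin{equation}\label{eq:Lambda}
\Lambda(f_0,f_1):=\Bigl(\tfrac18c_2(f_3),\ \tfrac1{16}c_1(f_3),\ \tfrac1{16}c_{-1}(f_2)\Bigr)=0.
\end{equation}

\begin{lem}\label{lem:flex}
The elements of $\V$ which are $O(\xi^{-4})$ form a plane with a basis $g_1,g_2$ such that
\begin{align*}
2g_1&\doteq\bigl((P-Q)\xi-P-Q\bigr)(Qu-Pv)-PQ\,uv,\\
2g_2&\doteq-Q(\xi+3)u-P(\xi-3)v+\tfrac12(P+Q+4)\bigl((\xi-1)u+(\xi+1)v-uv\bigr).
\end{align*}
This plane contains a non-zero element $f_0=O(\xi^{-6})$ exactly in the following two cases, and $f_0$ is then unique up to a scalar:
\begin{enumerate}[\upshape (I)]
\item $P=Q$, with $f_0=g_2$;
\item $P=t(1-t)$ and $Q=-t(1+t)$ for some $t\ne0,\pm1$, with $f_0=2(1-t^2)g_2-2g_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The dimension is $8-6=2$ by the Riemann--Roch theorem. Put $U=(u-\xi-1)/2$ and $V=(v-\xi+1)/2$. Then
$$U^2+(\xi+1)U=P,\quad V^2+(\xi-1)V=Q,\quad U=Px(1-x+\cdots),\quad V=Qx(1+x+\cdots).$$
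It follows that $\ell:=PV-QU=UV(2+U-V)$. Define
$$g_1:=\ell^2,\qquad g_2:=\ell(2-U+V)-4UV=-UV(U-V)^2.$$
Both are quadratic polynomials in $U,V$, so they lie in $\V$, and both are $O(\xi^{-4})$. The stated formulas follow from
$$2U^2\doteq-(\xi+1)u,\qquad 2V^2\doteq-(\xi-1)v,\qquad 4UV\doteq uv-(\xi-1)u-(\xi+1)v.$$
The functions $U,V,U^2,UV,V^2$ are linearly independent, and only $g_2$ has a linear part. So $g_1,g_2$ form a basis.

The order of $g_1$ at $p$ is exactly $4$. Hence $f_0$ exists if and only if $g_2/g_1$ has no linear term in $x$, and it is then unique. If $P=Q$, then $g_2=O(x^6)$. If $P\neq Q$, then
$$-\frac{g_2}{g_1}=\frac{(U-V)^2}{UV(2+U-V)^2}=\frac{(P-Q)^2}{4PQ}\Bigl(1-\Bigl(2\,\frac{P+Q}{P-Q}+P-Q\Bigr)x+\cdots\Bigr).$$
The condition is $(P-Q)^2+2(P+Q)=0$. With $P-Q=2t$ this is (II), and the value of $g_2/g_1$ at $p$ is $1/(1-t^2)$.
\end{proof}

\subsection{The case (I)}
Put $\phi:=g_2$ and $\psi:=2g_1/P^2$. Thus
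$$\phi\doteq(\xi-1-2P)u+(\xi+1+2P)v-(1+\tfrac P2)uv,\qquad \psi\doteq-2u+2v-uv.$$

\begin{prop}\label{prop:I}
In the case {\upshape(I)}, a solution of \eqref{eq:cond} with $f_0\ne0$ exists if and only if $s\ne0$ and $(P+s^2)(P+1-s^2)=0$. It is unique up to a scalar. If $P=-s^2$, its divisor is not reduced. If $P=s^2-1$, it is given by
$$f_0=\phi,\qquad f_1=(4s+2/s)\phi+2sP\psi.$$
\end{prop}
\begin{proof}
By \eqref{eq:c}, the values of $c$ on the three components are
$$\begin{array}{c|ccc}
 & u & v & uv\\ \hline
\phi & (1,-2P,-4P(1+P)) & (1,2P,4P(1+P)) & (-1-P/2,0,0)\\
\psi & (0,-2,-4P) & (0,2,4P) & (-1,0,0).
\end{array}$$
By \eqref{eq:rec}, the equation $\Lambda(\phi,\mu\phi+\nu\psi)=0$ reads
\begin{align*}
\tfrac12(1+P-s^2)\mu+\nu+2s(s^2-1-2P)&=0,\\
s(P\mu+\nu)-P(6s^2+2)&=0,\\
-P\bigl((1+P)\mu+\nu-6s(1+P)\bigr)&=0.
\end{align*}
The last two equations give $s\ne0$, $\mu=6s-2P/s$ and $\nu=2P(1+P)/s$. The left side of the first equation then equals $(P+s^2)(P+1-s^2)/s$.

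Assume $P=-s^2$. Put $u_\pm=\sqrt{\xi+1\pm2s}$ and $v_\pm=\sqrt{\xi-1\pm2s}$, all asymptotic to the same $\sqrt\xi$. Then $u=u_+u_-$ and $v=v_+v_-$. Let
$$\gamma:=(1+4sy)u_+v_++\alpha\beta\,u_-v_--a\alpha\,u_-v_++b\beta\,u_+v_-=\textstyle\sum\gamma_jy^j.$$
Expanding the square shows that $\gamma^2$ has the form \eqref{eq:f}. We have
$$u_\pm v_\pm=\xi\pm2s-\frac1{2\xi}\pm\frac s{\xi^2}+O(\xi^{-3}),\qquad u_\pm v_\mp=\xi-\frac{(1\pm2s)^2}{2\xi}+O(\xi^{-3}).$$
Hence $\gamma_0=O(\xi^{-3})$ and $\gamma_1=O(\xi^{-1})$. So $x\gamma$ is a holomorphic germ at $p$ of weighted order at least $4$, and $\gamma^2$ satisfies \eqref{eq:cond}. Also $\gamma_0\neq0$, because the four products $u_\pm v_\pm$, $u_\pm v_\mp$ are linearly independent. Therefore the solution is $\gamma^2$, which is not reduced near $p$.
\end{proof}

\subsection{The case (II)}
Put $w:=1-t^2$ and $r:=s+t$. Then $aQ-bP=-2tr$. By Lemma~\ref{lem:pg}, only $r\ne0$ is compatible with $p_g(S)=0$.

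Put $\psi:=2g_1/t^2$ and $\phi:=2g_2+\psi$. Then $f_0=w\phi-\psi$, and
\begin{align*}
\phi&\doteq(-t\xi+t-2w)u+(t\xi+t+2w)v-uv,\\
\psi&\doteq-2(\xi+t)\bigl((1+t)u+(1-t)v\bigr)+w\,uv.
\end{align*}

\begin{prop}\label{prop:II}
In the case {\upshape(II)}, assume $r\ne0$. A solution of \eqref{eq:cond} with $f_0\ne0$ exists if and only if $\delta:=r^2+2twr+w^2\ne0$ and
\begin{equation}\label{eq:curve}
r^4-2tw^2r-w^3=0.
\end{equation}
It is unique up to a scalar, and it is given by $f_0=w\phi-\psi$ and $f_1=\mu\phi+\nu\psi$, where
$$\mu=6ws-\frac{2twr^2}{\delta},\qquad \nu=\frac{2tw(tr+w)}{\delta}-4r-\frac{2w}r.$$
\end{prop}
\begin{proof}
This time \eqref{eq:c} gives
$$\begin{array}{c|ccc}
 & u & v & uv\\ \hline
\phi & (-t,-2w,4P(t-w)) & (t,2w,4Q(t+w)) & (-1,0,8t)\\
\psi & (-2(1+t),-2(1+t)^2,4Pw) & (-2(1-t),2(1-t)^2,-4Qw) & (w,0,-8tw).
\end{array}$$
Define
$$e_1=\bigl(tr+w,\ ws,\ t(r+tw)\bigr),\quad e_2=(r,\ tr+w,\ -tw),\quad e_3=(0,\ r^2-tr-w,\ t^2r).$$
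By \eqref{eq:rec}, $\Lambda(0,\phi)=e_1$ and $\Lambda(0,\psi)=re_2$. The three entries of $\frac12\Lambda(w\phi-\psi,0)$ are
\begin{gather*}
2s^3+(t+t^3)(3s^2+1)+(8t^2-2)s,\qquad t\bigl(2s^3+6s+(3t-t^3)(3s^2+1)\bigr),\\
-tw\bigl(5s^2+3(3t-t^3)s+1\bigr).
\end{gather*}
Substituting $s=r-t$ shows that
$$\tfrac12\Lambda(w\phi-\psi,0)=-3ws\,e_1+(2r^2+w)e_2+w\,e_3.$$

Write $\mu=2w(3s+\mu')$ and $r\nu=2w\nu'-4r^2-2w$. Then \eqref{eq:Lambda} becomes
$$\mu'e_1+\nu'e_2+e_3=0.$$
Adding $tw$ times the first entry to $r$ times the third gives $t\delta\mu'+t^2r^2=0$. So these two entries vanish if and only if
$$\delta\ne0,\qquad \mu'=-tr^2/\delta,\qquad \nu'=tr(tr+w)/\delta.$$
The second entry, multiplied by $\delta$, is then
\[-twr^2(r-t)+tr(tr+w)^2+(r^2-tr-w)\delta=r^4-2tw^2r-w^3.\qedhere\]
\end{proof}

Equation \eqref{eq:curve} is the equation in Theorem~\ref{thm:6b}~(3).

\begin{lem}\label{lem:genus}
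The plane curve \eqref{eq:curve} is irreducible. Its quotient by $(t,r)\mapsto(-t,-r)$ is birational to $z^2=1+\lambda-\lambda^3$.
\end{lem}
\begin{proof}
Regard \eqref{eq:curve} as a monic quartic in $r$. At each of $t=\pm1$, the Newton polygon shows one root of valuation $1$ and three conjugate roots of valuation $2/3$. If the quartic were reducible over $\CC(t)$, it would therefore have a root in $\CC[t]$ dividing $w^3$ and vanishing simply at $t=\pm1$. Such a root is $\epsilon w$ with $\epsilon\in\CC^*$. This would give the false identity $\epsilon^4w=2\epsilon t+1$.

Put $\lambda=r^2/w$. Then $t^2=1-w$, $r^2=\lambda w$ and $2tr=\lambda^2-w$. So the field of invariants is $\CC(\lambda,w)$. The relation is $(\lambda^2-w)^2=4\lambda w(1-w)$, that is,
$$(1+4\lambda)w^2-2\lambda(\lambda+2)w+\lambda^4=0.$$
Its discriminant with respect to $w$ is $16\lambda^2(1+\lambda-\lambda^3)$.
\end{proof}

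\subsection{Existence}
The smoothness of $\Gamma_0$ requires no computation. It is enough to evaluate $f$ at nine points.

\begin{prop}\label{prop:exist}
Assume $aQ\ne bP$. Let $f$ satisfy \eqref{eq:cond} with $f_0\ne0$, and let $\Gamma_0\in|2\Delta|$ be its divisor. Then $(W,\Gamma_0+\Gamma_1)$ comes from a pair $(S,\sigma)$ in the case {\upshape(6)(b)} if and only if
\begin{equation}\label{eq:N}
c_2(f_4)\ne0,\quad\text{and $f$ vanishes at none of the eight nodes of $\Sigma'$.}
\end{equation}
\end{prop}
\begin{proof}
The only monomial of degree at most $4$ and weight at least $8$ is $y^4$. So $c_2(f_4)\ne0$ means $N_0\not\subset\Gamma_0$. The second condition means $N_i\not\subset\Gamma_0$ for $i\ge1$. Hence \eqref{eq:N} is necessary.

Assume \eqref{eq:N}. Since $\Delta N_i=\Delta\Gamma_1=0$ and $f_0\ne0$, the divisor $\Gamma_0$ is disjoint from $\Gamma_1$ and from all the $N_i$.

\paragraph{Step 1:} $\Gamma_0$ is reduced and irreducible.

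Let $T$ be an irreducible component. As $\rho(W)=12$, the orthogonal complement of $\Gamma_1,N_0,\dots,N_8$ is spanned by $\Delta$ and $\Phi$. So $T\equiv i\Delta+j\Phi$ with $i,j\in\QQ$, and
$$T\Phi=2i,\qquad TG_1=2i+j,\qquad p_a(T)=1+i(2j+1).$$
These three numbers are integers, so $i$ and $j$ are integers. Moreover $i\ge0$, because $\Phi$ is nef.

Every curve in a fibre of $\xi$ meets $\Gamma_1\cup\bigcup N_l$, so $TF>0$. Four fibres of $\xi|_T$ are divisible by $2$, so $p_a(T)\ge1$ by the Riemann--Hurwitz formula. If $i>0$ this gives $j\ge0$. If $i=0$, then $2j=TF>0$. Since the components add up to $2\Delta$, each has $j=0$.

It remains to exclude $T\equiv\Delta$. Such a $T$ is disjoint from $\Gamma_1$. Its equation would restrict on $E$ to a non-zero element of $\langle1,\xi,u,v\rangle$ which is $O(\xi^{-3})$. But the elements of this space which are $O(\xi^{-2})$ are the multiples of $\ell=UV(2+U-V)$, and $\ell$ has order exactly $2$ at $p$.

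\paragraph{Step 2:} The double cover.

The integral curve $\Gamma_0$ has arithmetic genus $3$. A non-simple plane curve singularity has $\delta$-invariant at least $6$, so $\Gamma_0$ has at most simple singularities. Let $\Sigma$ be the contraction of $N_0,\dots,N_8$. Let $X\to\Sigma$ be the normal double cover defined by $\mL$, and let $S$ be the minimal resolution of $X$. The surface $X$ has at most rational double points.

We have $\mL^2=-5$ and $K_W\mL=3$, so $\chi(\O_S)=1$. By Lemma~\ref{lem:pg}, $p_g(S)=0$. The divisor
$$D=2K_W+\Gamma_0+\Gamma_1\equiv\Gamma_0+\Theta$$
satisfies $D\Gamma_0=8$, $DG=3$ and $DN_0=0$. So it is nef, with $D^2=14$. Therefore $S$ is minimal of general type with $K_S^2=7$.

Noether's formula gives $\rho(S)=3=\rho(\Sigma)$. Hence $S\to X$ contracts no curve, and $\Gamma_0$ is smooth of genus $3$.
\end{proof}

\begin{lem}\label{lem:generic}
Condition \eqref{eq:N} holds at all but finitely many points of the curve $P=Q=s^2-1$, and at all but finitely many points of the curve \eqref{eq:curve}.
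\end{lem}
\begin{proof}
Both curves are irreducible and invariant under \eqref{eq:swap}. So it suffices to show that $c_2(f_4)$ and the values of $f$ at the four nodes $u=\alpha=0$ do not vanish identically. At these nodes
\begin{equation}\label{eq:node}
y=-\frac1{4a},\quad \beta^2=\frac2a,\quad f=A_0+A_2v\beta,\quad A_2v=f_0^v+(f_1^v-2bf_0^v)y.
\end{equation}

\paragraph{The curve $P=Q=s^2-1$.} With $\mu=4s+2/s$, formula \eqref{eq:rec} gives
$$c_2(f_4)=(8s-8s^3)\mu-64s^2P-36(s^4+6s^2+1)+(128s^2+16)(s^2+1)=-4P^2.$$
At the nodes we have $(\xi+1)^2=4(1-s^2)$, so $\xi\notin\CC(s)$. By \eqref{eq:node},
$$4aA_2=(2+2P/s)(\xi+1+2P)-4sP,$$
which is therefore a non-zero element of $\CC(s,\xi)$. Also $(v\beta)^2=-8\xi/a$. This is not a square in $\CC(s,\xi)$, because it has a simple zero at $\xi=0$, $s^2=3/4$. Since $A_0\in\CC(s,\xi)$, we get $A_0+A_2v\beta\ne0$.

\paragraph{The curve \eqref{eq:curve}.} We work near the point $(t,r)=(-2,-3)$, where $a=0$. On the line $a=0$, that is $r=t-1$, the polynomial \eqref{eq:curve} equals $-t(t+2)(t-1)^4$. So the curve is smooth at this point, with local parameter $a$. There we have
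$$w=-3,\quad s=-1,\quad b=-2,\quad P=-6,\quad Q=-2,\quad \delta=-18,\quad \mu=24,\quad \nu=8.$$
Thus the coefficients of $A_0,\dots,A_3$ are holomorphic in $a$. At $a=0$,
$$f_1=-8f_0,\qquad f_0^v=12(\xi+1)v,\qquad f_0^{uv}=6uv.$$
By \eqref{eq:rec}, $c_2(f_4)$ takes the value $(256-288)(12+6)\ne0$.

The two roots of $q_1$, and the corresponding values of $v$, are holomorphic in $a$. At $a=0$ they satisfy $(\xi+1)^2=24$ and $v\neq0$, so $f_1^v-2bf_0^v=-48(\xi+1)v\ne0$. By \eqref{eq:node}, $A_2v\beta$ is $a^{-3/2}$ times a unit, whereas $A_0$ is meromorphic in $a$. So their sum is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:6b}]
The list follows from Lemmas~\ref{lem:model}, \ref{lem:p}, \ref{lem:pg}, \ref{lem:flex} and Propositions~\ref{prop:m0}, \ref{prop:I}, \ref{prop:II}. The last two propositions also show that the parameters determine $\Gamma_0$, and hence $S$.

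In (2) we have $aQ-bP=2P\ne0$. In (3) we have $aQ-bP=-2tr\neq0$, because $r=0$ would force $w=0$. So existence follows from Proposition~\ref{prop:exist} and Lemma~\ref{lem:generic}.

The pair $(S,\sigma)$ determines $\Gamma_1$. By Proposition~\ref{prop:known}~(3) it also determines $\Theta$ and $|F|$. Hence it determines $\Sigma'$, the point $p$, and the fibrations $\xi$ and $y$, the latter being given by $|-2K_{W'}|$. The normalized functions $\xi,y,u\alpha,v\beta$ and the parameters are therefore unique up to \eqref{eq:swap}.

By Theorem~\ref{thm:chen}~(1), an automorphism of $S$ commutes with $\sigma$. So it carries a normalized system of functions to a normalized system with the same parameters. The substitution \eqref{eq:swap} changes the parameters, since $s\ne0$ in (2) and $t\ne0$ in (3). Hence the automorphism is trivial on $\CC(\Sigma')$, and $\Aut(S)=\langle\sigma\rangle$. In particular $S$ determines $\sigma$, and the last assertion follows.
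\end{proof}

\section{Deformations}
In this section $(S,\sigma)$ is any pair with $W$ rational. The fibration $\xi$ induces $\varphi\colon S\to\PP^1$, with connected fibre $\tilde F$ and $K_S\tilde F=DF$. By Proposition~\ref{prop:known}~(2), $\varphi$ has $n$ double fibres $2\tilde G_1,\dots,2\tilde G_n$ with each $\tilde G_j$ reduced, and all other fibres are reduced.

Let $E_1\to\PP^1$ be the double cover branched at the images of $\tilde G_1,\dots,\tilde G_4$. Let $S_1$ be the normalization of $S\times_{\PP^1}E_1$. It is the \'etale double cover of $S$ defined by $\varphi^*K_{\PP^1}+\tilde G_1+\dots+\tilde G_4$.

The first part of the next lemma is the classical argument of de Franchis. The use of unimodularity in the second part follows \cite[Section~2]{commuting}.

\begin{lem}\label{lem:ample}
The map $S_1\to E_1$ is the Albanese map of $S_1$. Every minimal surface deformation equivalent to $S$ has ample canonical divisor.
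\end{lem}
\begin{proof}
Since $q(S)=0$, all holomorphic $1$-forms on $S_1$ are anti-invariant under the covering involution. The wedge product of two of them descends to $S$, and so it vanishes. Hence they all vanish on the fibres of $S_1\to E_1$. These fibres are connected, so the forms come from $E_1$.

It follows that the pull-back of $\tilde F$ spans the image of $\bigwedge^2H^1(S_1,\QQ)$ in $H^2(S_1,\QQ)$. This is a topological property of the class $\tilde F$, so it persists under deformation. Suppose that a deformation of $S$ contains a nodal curve $N$. Then $N$ lifts to the double cover, and every class in $H^1$ vanishes on the lift. So $N\tilde F=0$. The Gram determinant of $K,\tilde F,N$ is then $2(DF)^2$, which is not a square. This is impossible in a unimodular lattice of rank $3$.
\end{proof}

\begin{prop}\label{prop:H1}
The involution $\sigma$ acts trivially on $H^1(S,T_S)$.
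\end{prop}
\begin{proof}
Put $\omega:=\varphi^*K_{\PP^1}+\sum_{j=1}^n\tilde G_j$, with its natural $\sigma$-linearization. The differential of $\varphi$ defines a map $\O_S(\omega)\to\Omega_S^1$ with finite zero scheme $\mathcal Z$. This gives an equivariant exact sequence
$$0\to\O_S(\omega-K_S)\to T_S\to\mathcal I_{\mathcal Z}(-\omega)\to0.$$
It suffices to prove the following three statements.

\paragraph{Step 1:} $H^1(S,\omega-K_S)=0$.

It is enough to see that $K_S-\omega$ is nef and big. For $k=9$ this holds because $\omega$ is torsion. For $k=11$, the class $2(K_S-\omega)$ is the pull-back of $D-F$. By Proposition~\ref{prop:known}~(4),
$$2(D-F)\equiv B_0+F+\Theta,\qquad (D-F)^2=6.$$
The degrees of $D-F$ on $F$, $G$, $N_0$ and a component $\Gamma$ of $B_0$ are $4$, $1$, $0$ and $2g(\Gamma)-2$. So $D-F$ is nef.

\paragraph{Step 2:} $\sigma$ acts trivially on $H^1(S,-\omega)$.

Lift $\sigma$ to $S_1$ so that it acts trivially on $E_1$. By Lemma~\ref{lem:ample} it acts trivially on $H^1(S_1,\O_{S_1})$. For $k=9$ this group is $H^1(S,-\omega)$. For $k=11$ it is $H^1(S,-\omega+\tilde G_5)$, and we use the exact sequence
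$$H^0(\tilde G_5,\O_{\tilde G_5})=\CC\to H^1(S,-\omega)\to H^1(S,-\omega+\tilde G_5).$$
The action on the first term is trivial, since $\omega-\tilde G_5$ is pulled back from $\PP^1$ near $\tilde G_5$.

\paragraph{Step 3:} $\sigma$ acts trivially on $H^0(\O_{\mathcal Z}(-\omega))$.

Locally $\varphi=g$ or $\varphi=g^2$, where $g$ is an equation of the reduced fibre. Then $dg$ generates $\O_S(\omega)$, and $\mathcal Z$ is its zero scheme. The reduced fibres of $\Sigma\to\PP^1$ are smooth away from the nodes of $\Sigma$. So $\mathcal Z$ is supported in the fixed locus of $\sigma$.

At a point of $R$, choose coordinates with $\sigma(z_1,z_2)=(-z_1,z_2)$. Then $g=\bar g(z_1^2,z_2)$ with $d\bar g\ne0$. If the point lies in $\mathcal Z$, then $\partial g/\partial z_1$ is $z_1$ times a unit. So $\mathcal Z$ is a subscheme of $R$ there, and $dg$ is invariant.

At the point over $N_i$ with $i\ge1$, the reduced fibre is smooth, because the corresponding $G_j$ satisfies $G_jN_i=1$. At the point over $N_0$ it has an ordinary double point, with branches over $G$ and $Z$. There $\mathcal Z$ is reduced. Also $\sigma^*g=\pm g$, and the sign is $+$ because $g$ has a non-zero quadratic part.
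\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:def}]
The first two assertions are Lemma~\ref{lem:ample} and Proposition~\ref{prop:H1}.

In a smooth family with a fibrewise involution, the fixed locus and the resolved quotients are smooth over the base. So the case of the involution is locally constant. By Proposition~\ref{prop:H1}, $\sigma$ acts trivially on the base of the Kuranishi family, and hence extends to all its fibres. This proves openness.

The relative automorphism scheme of a family of canonical models is finite over the base. So a point of the closure is the central fibre of a one-parameter family of canonical models with a fibrewise involution, whose general fibre is in the given case. After a base change the family has a simultaneous resolution. By Lemma~\ref{lem:ample} its central fibre is smooth, so it is in the same case. This proves closedness.

The Kuranishi base coincides with its $\sigma$-fixed part. Its dimension is therefore at least $h^1(T_S)^\sigma-h^2(T_S)^\sigma$. This number equals
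\[-\chi\Bigl(T_W\bigl(-\log(B_0+\textstyle\sum N_i)\bigr)\Bigr)=10-2K_W^2+\tfrac12(B_0^2-K_WB_0)-k=\tfrac12(k-7).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem~1.1]{CCSZ}, the pair is in one of the cases (6)(a), (7)(a), (6)(b). In the first two cases $S$ is an Inoue surface, as recalled in the introduction. In the third, Theorem~\ref{thm:6b} shows that $S$ is a Chen surface or lies in one of the sets $\M_0,\M_1$ given by (2) and (3) of that theorem. Conversely, Inoue and Chen surfaces have involutions of the required kind \cite[Section~4]{CSZ}, and they form irreducible connected components \cite{BC, commuting}.

The construction \eqref{eq:field} is algebraic in the parameters. By Theorem~\ref{thm:6b} and Lemma~\ref{lem:genus}, $\M_0$ is an irreducible curve birational to the line with coordinate $s^2$, and $\M_1$ is an irreducible curve birational to $z^2=1+\lambda-\lambda^3$.

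By Theorem~\ref{thm:def} the case (6)(b) is open and closed in $\M$. It remains to separate its three families. In a deformation of $(S,\sigma)$, the curves $\Gamma_1,N_i$ and the $(-1)$-curves $G,G_j$ all deform. So the pointed cover $(E,p)\to\PP^1$ varies continuously, and so do the numbers $m,P,Q$ in \eqref{eq:normal}, for a local choice of scale and order. The three families satisfy respectively the closed conditions
$$m=0,\qquad P=Q,\qquad (P-Q)^2+2m^2(P+Q)=0.$$
Any two of these force $q_1=q_2$ or $P=0$, which are excluded. Hence each family is open, and therefore also closed.
\end{proof}

\section{Examples and questions}
The following table collects the four components.
\begin{center}
\begin{tabular}{|l|l|c|l|}
\hline
component & cases with $W$ rational & dimension & automorphism group\\ \hline
Inoue surfaces & (6)(a), (7)(a) & $4$ & contains $(\ZZ/2\ZZ)^2$\\
Chen surfaces & (6)(b) & $3$ & contains $(\ZZ/2\ZZ)^2$\\
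$\M_0$ & (6)(b) & $1$ & $\ZZ/2\ZZ$\\
$\M_1$ & (6)(b) & $1$ & $\ZZ/2\ZZ$\\ \hline
\end{tabular}
\end{center}
Their automorphism groups distinguish the surfaces of $\M_0\cup\M_1$ from those of \cite{inoue, chennew, rito, CS2}. The Chen surfaces can also be recognized from the branch curve alone.

\begin{cor}\label{cor:test}
In the case {\upshape(6)(b)} the following are equivalent:
\begin{enumerate}[\upshape (1)]
\item $S$ is a Chen surface;
\item $\Gamma_0$ moves in a pencil on $W$;
\item $\Aut(S)\ne\langle\sigma\rangle$;
\item $\M$ has dimension at least $2$ at $[S]$.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:m0}, it remains to see that $h^0(W,\Gamma_0)=1$ when $m=1$. Otherwise a general member of $|\Gamma_0|$ would have $f_0\ne0$, against the uniqueness in Propositions~\ref{prop:I} and \ref{prop:II}.
\end{proof}

This reduces the question in \cite[Section~4]{CSZ} on the surfaces of Calabri and Stagnaro to a linear computation: they are Chen surfaces exactly when their curve $\Gamma_0$ moves. We have not applied this test to their equations.

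Our method relies on the elliptic curve $\Gamma_1$, and it does not apply when $B_0$ is irreducible. To classify all double planes with $p_g=0$ and $K^2=7$, as was done in \cite{pardini} for $K^2=8$, one must still answer the following.

\begin{ques}
What are the connected components of $\M$ in the cases (6)(d) and (7)(c)?
\end{ques}

\begin{thebibliography}{99}
\bibitem{BC} I.~Bauer, F.~Catanese, \emph{Inoue type manifolds and Inoue surfaces: a connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$}, arXiv:1205.7042.
\bibitem{CaS} A.~Calabri, E.~Stagnaro, \emph{Surfaces of general type with vanishing geometric genus from double planes}, 2017.
\bibitem{CCSZ} X.~Chen, Y.~Chen, Y.~Shin, H.~Zhang, \emph{Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions, II: Exclusion of two cases}, arXiv:2612.22088.
\bibitem{chennew} Y.~Chen, \emph{A new family of surfaces of general type with $K^2=7$ and $p_g=0$}, Math. Z. 275 (2013), 1275--1286.
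\bibitem{commuting} Y.~Chen, \emph{Commuting involutions on surfaces of general type with $p_g=0$ and $K^2=7$}, arXiv:1404.4461.
\bibitem{chenauto} Y.~Chen, \emph{Notes on automorphisms of surfaces of general type with $p_g=0$ and $K^2=7$}, arXiv:1408.2254.
\bibitem{CS1} Y.~Chen, Y.~Shin, \emph{A characterization of Inoue surfaces with $p_g=0$ and $K^2=7$}, arXiv:1708.08061.
\bibitem{CS2} Y.~Chen, Y.~Shin, \emph{A two-dimensional family of surfaces of general type with $p_g=0$ and $K^2=7$}, arXiv:1912.10387.
\bibitem{CS3} Y.~Chen, Y.~Shin, \emph{Numerical Godeaux surfaces with many disjoint $(-2)$-curves and applications}, arXiv:2608.27317.
\bibitem{CSZ} Y.~Chen, Y.~Shin, H.~Zhang, \emph{Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions}, arXiv:2507.01405.
\bibitem{DMP} I.~Dolgachev, M.~Mendes Lopes, R.~Pardini, \emph{Rational surfaces with many nodes}, arXiv:math/0011087.
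\bibitem{inoue} M.~Inoue, \emph{Some new surfaces of general type}, Tokyo J. Math. 17 (1994), 295--319.
\bibitem{leeshin} Y.~Lee, Y.~Shin, \emph{Involutions on a surface of general type with $p_g=q=0$, $K^2=7$}, arXiv:1003.3595.
\bibitem{pardini} R.~Pardini, \emph{The classification of double planes of general type with $K^2=8$ and $p_g=0$}, arXiv:math/0107100.
\bibitem{rito} C.~Rito, \emph{New surfaces with $K^2=7$ and $p_g=q\le2$}, arXiv:1506.09117.
\end{thebibliography}
\end{document}
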